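\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\odd}{\mathcal{H}^{odd}}
\newcommand{\even}{\mathcal{H}^{even}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
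\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}

\title[Counting minimal single-cylinder origamis]{On the number and spin parity of all minimal single-cylinder origamis in the minimal stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal $[1,1]$-origami is a surface in $\calH(2g-2)$ tiled by $2g-1$ squares that has one horizontal cylinder and one vertical cylinder. Aougab, Friedman-Brown, Jeffreys and Ma found the spin parities of some explicit families of these origamis, each of size at most $(g-2)!$.

Here we count all minimal $[1,1]$-origamis. We give an exact formula for their number in every genus, which is asymptotic to $(2g-3)!/g$. We then prove that the odd component contains $2^{-g}(2g-3)!\,(\log g+O(1))$ more of them than the even component. Hence each of the two components contains asymptotically $(2g-3)!/2g$. The same estimates hold for the origamis with alternating monodromy group.
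\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An \emph{origami} is a closed connected surface assembled from unit squares, with right sides glued to left sides and top sides glued to bottom sides by translations. It carries a holomorphic 1-form, and it belongs to the \emph{minimal stratum} $\calH(2g-2)$ when it has genus $g$ and this form has only one zero. At least $2g-1$ squares are then needed. Following~\cite{AFJM}, a \emph{minimal $[1,1]$-origami} is an origami in $\calH(2g-2)$ with exactly $2g-1$ squares, one horizontal cylinder and one vertical cylinder.

Kontsevich-Zorich~\cite{KZ} showed that for $g\geq4$ the minimal stratum consists of a hyperelliptic component and two components $\odd(2g-2)$ and $\even(2g-2)$ distinguished by spin parity. The last of these is absent for $g=3$. Jeffreys~\cite{Jef} proved that minimal $[1,1]$-origamis occur in every non-hyperelliptic component and never in the hyperelliptic one. For $g\geq 3$, write $N_g^{odd}$ and $N_g^{even}$ for the numbers of them with each parity, and $N_g$ for the total. The following question is raised in the introduction of~\cite{AFJM}.

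\begin{question}
How many minimal $[1,1]$-origamis does each component of $\calH(2g-2)$ contain?
\end{question}

Aougab-Menasco-Nieland~\cite{AMN} built a family of factorial size. The main theorem of Aougab, Friedman-Brown, Jeffreys and Ma~\cite[Theorem 1.2]{AFJM} sorts this family by parity. Its $(g-2)!$ members in odd genus are all odd, and its $(g-3)(g-3)!$ members in even genus are odd and even in a ratio tending to $3:1$. A further construction~\cite[Theorem 1.3]{AFJM} gives $N_g^{even}\geq(g-5)!$ in odd genus $g\geq5$. We replace these families by the set of all minimal $[1,1]$-origamis, beginning with its size.

\begin{theorem}\label{thm:total}
For every $g\geq3$,
\[
N_g=\frac1{2g-1}\left(\sum_{m=0}^{g-1}(-1)^m\frac{m!\,(2g-2-m)!}{g-m}\;-\;(-1)^{g}(g-1)!\,(g-2)!\sum_{m=0}^{g-2}\frac{m}{g-m}\right).
\]
In particular, $N_g=\dfrac{(2g-3)!}{g}\left(1-\dfrac1g+O(g^{-2})\right)$.
\end{theorem}

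Our second theorem describes how these origamis divide between the components.

\begin{theorem}\label{thm:spin}
As $g\to\infty$,
\[
N_g^{odd}-N_g^{even}=\frac{(2g-3)!}{2^{g}}\,\bigl(\log g+O(1)\bigr).
\]
Consequently $N_g^{odd}\sim N_g^{even}\sim(2g-3)!/2g$, and $N_g^{odd}>N_g^{even}$ for all sufficiently large $g$.
\end{theorem}

Thus half of the formula in Theorem~\ref{thm:total} counts either component with an exponentially small relative error, and the leading term of that error is known. The imbalance in the Aougab-Menasco-Nieland family is special to the construction. We do not obtain a closed formula for $N_g^{odd}-N_g^{even}$.

The \emph{monodromy group} of an origami is generated by the two permutations of its squares that record the gluings. The groups that can arise from primitive minimal $[1,1]$-origamis are listed in~\cite[Theorem 1.8]{AFJM}. The counts above show that one of them dominates.

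\begin{corollary}\label{cor:mono}
All but $O(2.2^{-g}(2g-3)!)$ of the minimal $[1,1]$-origamis of genus $g$ have monodromy group $\Alt_{2g-1}$. The asymptotic statements of Theorems~\ref{thm:total} and~\ref{thm:spin} therefore remain true if only these origamis are counted.
\end{corollary}

\subsection{Connection to filling pairs of curves}

The two core curves of a minimal $[1,1]$-origami cross $2g-1$ times, always with the same sign, and their complement is one disc. The origami is recovered as the dual square complex. So $N_g$ also counts mapping class group orbits of ordered filling pairs of oriented curves with $2g-1$ crossings, all positive. Chang~\cite{Chang} enumerated these by computer for $g\leq7$, identifying two pairs that differ by reversing the second curve. His numbers are exactly half of ours.
\[
\begin{array}{c|ccccc}
g&3&4&5&6&7\\\hline
N_g\text{ by Theorem~\ref{thm:total}}&2&16&872&47808&4897440\\
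\text{Chang's count}&1&8&436&23904&2448720
\end{array}
\]
The different problem of counting all minimally intersecting filling curve systems was recently solved asymptotically by Mondal~\cite{Mondal}.

\subsection{Upper bounds and earlier counts}

Chang~\cite{Chang} proved an upper bound of order $(g-1)(2g-2)!$. Without the condition on the vertical direction, the count reduces to the classical enumeration of factorisations of a cycle into two cycles, due to Boccara~\cite{Boc}. See also Zagier~\cite{Zag} and, for origamis, Delecroix-Goujard-Zograf-Zorich~\cite{DGZZ}. This gives the better bound $N_g\leq(2g-2)!/g$, which exceeds the true value by a factor of about $2g$. Delecroix~\cite{Del} refined the one-direction count by spin parity. Dubach~\cite{Dub} studied the cycles of the commutator of a long cycle with a uniformly random permutation. In our problem that second permutation must be a long cycle as well.

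\subsection{Sketch of the proofs}

As in~\cite{Zag}, we detect long cycles by an alternating sum of hook characters. We do this twice, for the vertical permutation and for the commutator. Each resulting term is the squared norm of a projection of the horizontal permutation. We compute these projections in the exterior algebra, and the sums telescope to give Theorem~\ref{thm:total}.

For Theorem~\ref{thm:spin} we insert the Gauss sum of the spin quadratic form, which was used to study Rauzy classes by De Mourgues-Sportiello~\cite{DMS}. It is essentially a spin character of the commutator; the relation between parity and spin characters is developed by Eskin-Okounkov-Pandharipande~\cite{EOP}. The signed count becomes an alternating sum of non-negative terms $m_{k,r}$. Those with $r=0$ add up to a harmonic sum, which produces the logarithm. We bound the terms with large $r$ by a unitary integral of the kind treated in~\cite{CS}, and those with small $r$ by a direct count.

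\subsection{Outline of the paper}

Section~\ref{sec:prelim} translates the problem into the symmetric group. Theorem~\ref{thm:total} is proved in Section~\ref{sec:total} and Theorem~\ref{thm:spin} in Section~\ref{sec:spin}. Section~\ref{sec:mono} contains the proof of Corollary~\ref{cor:mono} and an open question.

\section{Preliminaries}\label{sec:prelim}

Throughout, we put
\[
n=2g-1,\qquad h=g-1,\qquad [n]=\{1,\dots,n\},\qquad \sigma=(1,2,\dots,n).
\]
For $\tau\in\Sym_n$ we abbreviate $c=\sigma\tau\sigma^{-1}\tau^{-1}$. The symbol $\E$ denotes the average over $\tau\in\Sym_n$.

\subsection{Origamis and permutations}

Place $n$ squares in a row, glue the two ends of the row, and glue the top of square $x$ to the bottom of square $\tau(x)$. The result is a minimal $[1,1]$-origami exactly when $\tau$ and $c$ are both $n$-cycles. Every minimal $[1,1]$-origami arises in this way, from a $\tau$ that is unique up to conjugation by $\langle\sigma\rangle$. See~\cite[Section 2]{AFJM}.

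Each origami comes from exactly $n$ permutations $\tau$. Otherwise $\tau$ commutes with $\sigma^d$ for a proper divisor $d$ of $n$, and $\sigma,\tau$ lie in the centraliser $(\Z/\frac nd\Z)\wr\Sym_d$ of $\sigma^d$. Summing coordinates is a homomorphism from this group to $\Z/\frac nd\Z$. It sends commutators to zero and $n$-cycles to generators, so $c$ cannot be an $n$-cycle.

\subsection{Spin parity}

The spin parity is the Arf invariant of a quadratic form $\Phi$ on homology with $\Z/2\Z$ coefficients. On a simple closed curve, $\Phi$ is one plus the winding number with respect to the horizontal direction~\cite{Jo,KZ}. For $S\subset[n]$, let $\inv_\tau(S)$ be the number of pairs $x<y$ in $S$ with $\tau(x)>\tau(y)$, and set
\[
\Gamma(\tau)=\sum_{|S|\text{ odd}}(-1)^{\inv_\tau(S)}.
\]

\begin{lemma}\label{lem:gauss}
Suppose that $c$ is an $n$-cycle. Then $\Gamma(\tau)=2^h$ if the origami has odd parity, and $\Gamma(\tau)=-2^h$ if it has even parity.
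\end{lemma}

\begin{proof}
We use the homology basis of~\cite[Section 5.1]{AFJM}. It consists of the horizontal core curve $c_0$ and, for each $x$, the straight segment $c_x$ joining the midpoints of the bottom of square $\tau(x)$ and the top of square $x$. The form $\Phi$ equals $1$ on each of them. The curve $c_0$ meets every $c_x$ once, and $c_x$ meets $c_y$ exactly when $\{x,y\}$ is an inversion. Hence
\[
\Phi\Bigl(\delta c_0+\sum_{x\in S}c_x\Bigr)=\delta+|S|+\delta|S|+\inv_\tau(S).
\]
Summing $(-1)^\Phi$ over $\delta$ and $S$ gives $-2\Gamma(\tau)$. In a symplectic basis the same sum is $2^g(-1)^{\operatorname{Arf}(\Phi)}$.
\end{proof}

\begin{example}
For $g=3$ and $\tau=(1,3,4,2,5)$, the sets of sizes $1$, $3$ and $5$ contribute $5$, $-2$ and $1$. So $\Gamma(\tau)=4$ and the origami is odd.
\end{example}

\subsection{Hook characters}

Let $W=\R^n$ have orthonormal basis $e_1,\dots,e_n$, let $\one=\sum e_x$, and let $V=\one^\perp$. For $S\subset[n]$, let $e_S\in\Lambda W$ be the wedge of the $e_x$, $x\in S$, in increasing order. The representations $\Lambda^jV$, $0\leq j\leq2h$, are irreducible and pairwise non-isomorphic~\cite{FH}. Denote their characters by $\chi_j$, with $\chi_{-1}=0$. The character of $\Lambda^kW$ is $\varphi_k=\chi_k+\chi_{k-1}$. We have
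\begin{equation}\label{eq:detect}
\sum_{j=0}^{2h}(-1)^j\chi_j(\pi)=\det(1-\pi|_V)=\begin{cases}n&\text{if $\pi$ is an $n$-cycle,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\eta$ be a vector in a unitary representation of a finite group $H$, and let $\chi$ be a real irreducible character of $H$. If $\eta_\chi$ is the $\chi$-isotypic component of $\eta$, then
\begin{equation}\label{eq:proj}
\frac1{|H|}\sum_{\tau\in H}\chi(\tau)\langle\tau\eta,\eta\rangle=\frac{\|\eta_\chi\|^2}{\chi(1)}.
\end{equation}
This applies to characters of $c$. Indeed, for a unitary representation $\rho$ we have $\tr\rho(c)=\langle\rho(\sigma),\tau\cdot\rho(\sigma)\rangle$, where $\tau$ acts by conjugation and the inner product is that of Hilbert-Schmidt.

Given $A\subset[n]$, we always write
\[
k=|A|,\qquad B=[n]\setminus A,\qquad M=|B|,\qquad H_A=\Sym(A)\times\Sym(B).
\]
Let $\psi(\tau)$ be the sign of $\tau|_A$, and let $\langle f\rangle_A$ be the average of $\psi f$ over $H_A$. Since $\varphi_k(\tau)$ is the sum of these signs over the $\tau$-invariant sets of size $k$,
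\begin{equation}\label{eq:young}
\E[\varphi_k(\tau)f(\tau)]=\binom nk^{-1}\sum_{|A|=k}\langle f\rangle_A .
\end{equation}

Finally, $\varepsilon(w)$ and $\iota(w)$ denote exterior multiplication and contraction by $w\in W$. We write $\varepsilon_x,\iota_x$ when $w=e_x$.

\section{The total count}\label{sec:total}

In this section, we prove Theorem~\ref{thm:total}. Put $a_k=\E[\chi_k(\tau)\det(1-c|_V)]$. By~\eqref{eq:detect},
\begin{equation}\label{eq:total}
n^2N_g=(2h)!\sum_{k=0}^{2h}(-1)^ka_k .
\end{equation}
We will compute $a_{2m}$ and $a_{2m}+a_{2m+1}$. The sums that arise involve
\[
w_L(i)=(-1)^i\,i!\,(L-i)!,\qquad v_L(i)=(L-2i)\,w_L(i),
\]
and they telescope because
\begin{equation}\label{eq:tele}
\begin{aligned}
w_{L+1}(i)-w_{L+1}(i+1)&=(L+2)\,w_L(i),\\
v_{L+1}(i)-v_{L+1}(i+1)&=(L+3)\,v_L(i).
\end{aligned}
\end{equation}

\subsection{A trace formula}

Let $\gamma(w)=\varepsilon(w)+\iota(w)$. These operators satisfy the Clifford relations. They extend to a linear $O(W)$-equivariant map $\gamma:\Lambda W\to\End(\Lambda W)$ with $\gamma(w_1\wedge\dots\wedge w_k)=\gamma(w_1)\cdots\gamma(w_k)$ for orthogonal $w_i$. The same construction applies to $V$. For a unit vector $w$ put $\nu(w)=\varepsilon(w)\iota(w)$, so that $\gamma(w)\iota(w)=\nu(w)$ and $\gamma(w)\varepsilon(w)=1-\nu(w)$.

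\begin{lemma}\label{lem:trace}
Let $A=\{x_1<\dots<x_{2m}\}$. Let $P$ be the set of $y\in B$ lying above an odd number of elements of $A$, and let $Q=B\setminus P$. If $T$ is the operator multiplying $e_U$ by $\prod_{y\in U\cap B}(-t_y)$, then
\[
\tr_{\Lambda W}\bigl(\sigma\gamma(e_A)T\bigr)=\prod_{y\in P}t_y-\prod_{y\in Q}t_y .
\]
Only two basis vectors $e_U$ contribute, and both have $|U\cap A|=m$.
\end{lemma}

\begin{proof}
The vector $e_U$ contributes only if $\sigma(U\triangle A)=U$. The solutions are $U_0=\bigcup_i(x_{2i-1},x_{2i}]$ and its complement $U_1$.

On $e_{U_0}$, the operator $\gamma(e_{x_{2i-1}})\gamma(e_{x_{2i}})$ replaces $e_{x_{2i}}$ by $e_{x_{2i-1}}$. Restoring increasing order for all $i$ costs $(-1)^{|P|}$, and $\sigma$ then introduces no sign. On $e_{U_1}$, the same operator replaces $e_{x_{2i-1}}$ by $-e_{x_{2i}}$, which preserves the order. Then $\sigma$ moves $e_n$ to $e_1$, at a cost of $(-1)^{|U_1|-1}=(-1)^{m+|Q|-1}$. The two total signs are $(-1)^{|P|}$ and $-(-1)^{|Q|}$, as required.
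\end{proof}

\subsection{Even hooks}

\begin{proposition}\label{prop:even}
For $0\leq m\leq h$,
\[
(2h)!\,a_{2m}=\frac{(-1)^m\,m!\,(n-m)!+(-1)^h\,m\,h!^2}{g-m}.
\]
\end{proposition}

\begin{proof}
By a theorem of Remmel~\cite{Rem}, the multiplicity of $\Lambda^kV$ in $\Lambda^jV\otimes\Lambda^jV$ is one if $k\leq2\min(j,2h-j)$, and zero otherwise. So only $j=m+i$ with $0\leq i\leq L:=2h-2m$ contribute to $a_{2m}$.

For $\eta\in\Lambda^{2m}V$, let $\gamma_j(\eta)\in\End(\Lambda^jV)$ be the degree $j$ diagonal block of $\gamma(\eta)$. The map $\gamma_j$ is equivariant. Evaluating on monomials in an orthonormal basis shows that it multiplies inner products by $\binom{2m}m\binom Li$. Its image is therefore the $\chi_{2m}$-isotypic subspace. Define $y_j\in\Lambda^{2m}V$ by $\langle y_j,\eta\rangle=\tr(\sigma\gamma_j(\eta))$. Then~\eqref{eq:proj} gives
\[
\E[\chi_{2m}(\tau)\chi_j(c)]=\frac{\|y_j\|^2}{\binom{2h}{2m}\binom{2m}m\binom Li}=\frac{m!^2\,i!\,(L-i)!}{(2h)!}\,\|y_j\|^2 .
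\]

Write $\Lambda W=\Lambda V\oplus(\Lambda V\wedge\one)$. The operator $\gamma(\eta)$ acts in the same way on both summands if $\eta\in\Lambda^{2m}V$, and it exchanges them if $\eta\in\one\wedge\Lambda^{2m-1}V$. Hence, for $|A|=2m$, Lemma~\ref{lem:trace} yields
\[
(1-t)\sum_j(-t)^j\langle y_j,e_A\rangle=\tr_{\Lambda W}\bigl(\sigma\gamma(e_A)(-t)^{\deg}\bigr)=(-t)^m\bigl(t^{|P|}-t^{|Q|}\bigr).
\]
Let $p<q$ be the two numbers $|P|,|Q|$, whose sum $L+1$ is odd. We see that $\langle y_j,e_A\rangle^2$ is one for $p\leq i<q$ and zero otherwise. By~\eqref{eq:tele}, $\sum_{i=p}^{q-1}w_L(i)=w_{L+1}(p)/(g-m)$, and so
\[
(2h)!\,a_{2m}=\frac{(-1)^mm!^2}{g-m}\sum_{|A|=2m}w_{L+1}(p).
\]

This settles $m=0$. For $m\geq1$, the set $A$ cuts the circle $\Z/n\Z$ into $2m$ gaps, whose alternate sums are $p$ and $q$. Marking one of the $m$ points of $A$ that begin a gap of the first kind, we find $\frac nm\binom{p+m-1}{m-1}\binom{q+m-1}{m-1}$ sets for each $0\leq p\leq h-m$. Therefore
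\[
(g-m)(2h)!\,a_{2m}=-nm\sum_{i=m-1}^{h-1}w_{n-2}(i)=-m\bigl(w_{n-1}(m-1)-w_{n-1}(h)\bigr),
\]
which is the claimed value.
\end{proof}

\subsection{Odd hooks}

\begin{proposition}\label{prop:odd}
For $0\leq m\leq h-1$,
\[
(2h)!\,(a_{2m}+a_{2m+1})=\frac{(-1)^m(n-2m)\,m!\,(2h-m)!-(-1)^h\,m\,h!\,(h-1)!}{g-m}.
\]
\end{proposition}

\begin{proof}
Replacing $\tau$ by $\tau\sigma$ does not change $c$, and $\sum_i\sigma^i$ vanishes on $V$. So $a_1=0$, and the case $m=0$ follows from Proposition~\ref{prop:even}. Let $m\geq1$ and $k=2m+1$, so that $M=2(h-m)\geq2$. Put $\alpha=k/n$ and $\beta=M/n$. We evaluate $a_{2m}+a_{2m+1}=\E[\varphi_k(\tau)\det(1-c|_V)]$ using~\eqref{eq:young}.

\medskip
\emph{Step 1: the projection for a fixed $A$.}
Let $u_A,u_B$ be the normalised indicator vectors of $A,B$, and put
\[
u=\sqrt\alpha\,u_A+\sqrt\beta\,u_B=\one/\sqrt n,\qquad u'=\sqrt\beta\,u_A-\sqrt\alpha\,u_B .
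\]
Then $V=V_A\oplus V_B\oplus\R u'$, where $V_A,V_B$ consist of the vectors of $V$ supported on $A,B$. So $\Lambda V$ is the sum of the irreducible $H_A$-modules
\[
E_{a,b,i}=\Lambda^aV_A\otimes\Lambda^bV_B\otimes\Lambda^i(\R u').
\]
Write $e_A=\varpi\wedge u_A$ with $\varpi\in\Lambda^{2m}V_A$. The operator $\gamma(\varpi)$ is $\psi$-isotypic and maps $E_{a,b,i}$ isometrically onto $E_{2m-a,b,i}$. By Schur's lemma, any $\psi$-isotypic operator maps $E_{a,b,i}$ into $E_{2m-a,b,0}\oplus E_{2m-a,b,1}$. A non-zero block can preserve degree only if $a=m$ and $i$ is unchanged. Hence the restrictions $\Theta_{b,i}$ of $\gamma(\varpi)$ to $E_{m,b,i}$, extended by zero, form an orthogonal basis of the $\psi$-isotypic part of $\bigoplus_j\End(\Lambda^jV)$. Define
\[
r_i(t)=\sum_{b=0}^{M-1}r_{i,b}\,t^b=\sqrt k\sum_b(-t)^b\tr(\sigma\Theta_{b,i}),\qquad R_b=\sum_{|A|=k}(r_{0,b}^2-r_{1,b}^2).
\]
Since $\|\Theta_{b,i}\|^2=\binom{2m}m\binom{M-1}b$, equations~\eqref{eq:proj} and~\eqref{eq:young} give
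\begin{equation}\label{eq:oddsum}
a_{2m}+a_{2m+1}=(-1)^m\frac{M\,m!^2}{n!}\sum_{b=0}^{M-1}w_{M-1}(b)\,R_b .
\end{equation}

\medskip
\emph{Step 2: the polynomials $r_0$ and $r_1$.}
Let $T$ multiply $e_U$ by $(-t)^{|U\cap B|}$. We compute in two ways the trace
\[
F_0(t)+\zeta F_1(t):=\tr_{\Lambda W}\Bigl(\sigma\gamma(e_A)\sum_{x\in A}(\varepsilon_x+\zeta\iota_x)\,T\Bigr).
\]
Write $A=\{x_0<\dots<x_{2m}\}$. Let $\ell_i$ be the number of points of $B$ between $x_i$ and $x_{i+1}$ in the cyclic order, with indices modulo $k$, and put $s_i=\ell_{i+1}+\ell_{i+3}+\dots+\ell_{i+2m-1}$. We have
\[
\gamma(e_A)(\varepsilon_{x_i}+\zeta\iota_{x_i})=(-1)^i\gamma(e_{A\setminus x_i})\bigl(1-\nu(e_{x_i})+\zeta\nu(e_{x_i})\bigr).
\]
Apply Lemma~\ref{lem:trace} to $A\setminus x_i$ with $t_{x_i}=-\zeta$. The point $x_i$ lies in $P$ exactly when $i$ is odd, and the class not containing $x_i$ has $s_i$ elements. This gives
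\[
F_0(t)=\sum_it^{s_i},\qquad F_1(t)=\sum_it^{M-s_i}.
\]

On the other hand,
\[
\gamma(e_A)\sum_{x\in A}(\varepsilon_x+\zeta\iota_x)=\sqrt k\,\gamma(\varpi)\bigl(1-\nu(u_A)+\zeta\nu(u_A)\bigr).
\]
The last factor and $T$ together act on $\Lambda(\R u_A\oplus\R u_B)$ by the exterior powers of $\operatorname{diag}(\zeta,-t)$. In the basis $1,u,u',u\wedge u'$, the diagonal entries of this action are $1$, $\alpha\zeta-\beta t$, $\beta\zeta-\alpha t$ and $-\zeta t$. As $\sigma$ fixes $u$, taking the trace over $\Lambda(\R u)$ first shows that
\[
F_0=(1-\beta t)r_0-\alpha t\,r_1,\qquad F_1=\alpha r_0+(\beta-t)r_1 .
\]
Solving, we obtain
\[
r_0=\frac{(\beta-t)F_0+\alpha tF_1}{\beta(1-t)^2},\qquad r_1=\frac{(1-\beta t)F_1-\alpha F_0}{\beta(1-t)^2}.
\]
Since $F_1(t)=t^MF_0(1/t)$, it follows that $r_{1,b}=-r_{0,M-1-b}$. So the terms $b$ and $M-1-b$ of~\eqref{eq:oddsum} are equal. Expanding with $\alpha+\beta=1$ also gives
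\begin{multline}\label{eq:bilinear}
\beta^2(1-t)^2(1-s)^2\bigl(r_0(t)r_0(s)-r_1(t)r_1(s)\bigr)\\
=\beta(1-t)(1-s)(F_{00}-F_{11})-\alpha(1-ts)(F_{00}+F_{11}-F_{01}-F_{10}),
\end{multline}
where $F_{ij}=F_i(t)F_j(s)$.

\medskip
\emph{Step 3: summing over $A$.}
Put $\cP=(1-z)(1-tsz)$ and $\cQ=(1-tz)(1-sz)$, so that $\cQ-\cP=z(1-t)(1-s)$. A set $A$ with one marked point is determined by the position of that point and by gaps with sum $M$. The index sets defining the $s_i$ are the arcs of length $m$ in $\Z/k\Z$ traversed in steps of two. For a fixed arc, the $k$ arcs meet it in $m-|d|$ elements, for $-m\leq d\leq m$. Let
\[
\Xi=\sum_{|d|\leq m}\cP^{|d|-m}\cQ^{-|d|}=\cP^{-m}+2\cP\,\frac{\cP^{-m}-\cQ^{-m}}{\cQ-\cP},
\]
and let $\Xi'$ be obtained by exchanging $\cP$ and $\cQ$. Then the sums of $F_{00},F_{11},F_{01},F_{10}$ over $A$ are $n$ times the coefficients of $z^M$ in
\[
\frac{\Xi}{1-z},\qquad\frac{\Xi}{1-tsz},\qquad\frac{\Xi'}{1-sz},\qquad\frac{\Xi'}{1-tz},
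\]
respectively. Combining these, we find
\begin{align*}
\frac1n\sum_A(F_{00}-F_{11})&=(1-ts)\,[z^M]\Bigl(z\cP^{-m-1}+\frac{2(\cP^{-m}-\cQ^{-m})}{(1-t)(1-s)}\Bigr),\\
\frac1n\sum_A(F_{00}+F_{11}-F_{01}-F_{10})&=[z^M]\,\frac zm\frac{\partial}{\partial z}(\cP^{-m}-\cQ^{-m})\\
&=\frac Mm\,[z^M](\cP^{-m}-\cQ^{-m}).
\end{align*}
We have $2\beta-\alpha M/m=-\beta/m$. So by~\eqref{eq:bilinear}, $R_b$ is the coefficient of $t^bs^b$ in
\[
\frac{n^2}M\,[z^M]\left(\frac{1-ts}{(1-t)(1-s)}\,z\cP^{-m-1}-\frac{1-ts}{(1-t)^2(1-s)^2}\cdot\frac{\cP^{-m}-\cQ^{-m}}m\right).
\]

Take $b<M/2$. The term $[z^M]\cQ^{-m}$ is homogeneous of degree $M$ in $t,s$, so it does not contribute. The diagonals of the two rational prefactors are $1$ and $\sum_i(2i+1)(ts)^i$. With $C_p=\binom{p+m-1}{m-1}\binom{M-p+m-1}{m-1}$, we obtain
\[
R_b=\frac{n^2}M\left(\binom{b+m}m\binom{M-1-b+m}m-\frac1m\sum_{p\leq b}(2b-2p+1)C_p\right).
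\]
By induction on $b$, the product of binomials equals $\frac1m\sum_{p\leq b}(M-2p)C_p$. Hence
\[
R_b=\frac{n^2}{Mm}\,(M-1-2b)\sum_{p\leq b}C_p .
\]

Substitute this in~\eqref{eq:oddsum}. By~\eqref{eq:tele}, $\sum_{b=p}^{M/2-1}v_{M-1}(b)=v_M(p)/(M+2)$. Moreover $(m-1)!^2\,C_p\,v_M(p)=(-1)^{m-1}v_{n-3}(p+m-1)$ and $M+2=2(g-m)$. Therefore
\[
(g-m)(2h)!\,(a_{2m}+a_{2m+1})=-nm\sum_{i=m-1}^{h-2}v_{n-3}(i)=-m\bigl(v_{n-2}(m-1)-v_{n-2}(h-1)\bigr),
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The two propositions give $(2h)!\,a_{2h}=n(-1)^hh!^2$ and, for $m<h$,
\[
(2h)!\,(a_{2m}-a_{2m+1})=n\,\frac{(-1)^mm!\,(2h-m)!+(-1)^hm\,h!\,(h-1)!}{g-m}.
\]
Inserting these in~\eqref{eq:total} proves the formula. The terms $m=0,1$ of its first sum give the asymptotic statement, since all other terms together are $O((2h)!/g^3)$.
\end{proof}

\section{Spin parity calculations}\label{sec:spin}

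In this section, we prove Theorem~\ref{thm:spin}. For $0\leq r\leq h$ put $\vartheta_r=\chi_r-\chi_{r-1}$, and define
\[
m_{k,r}=\E[\chi_k(\tau)\,\Gamma(\tau)\,\vartheta_r(c)],\qquad\mu_r=\sum_{k=0}^{2h}m_{k,r}.
\]
The permutation $c$ is even, so $\chi_j(c)=\chi_{2h-j}(c)$, and hence $\det(1-c|_V)=\sum_{r=0}^h(-1)^r\vartheta_r(c)$. By Lemma~\ref{lem:gauss} and~\eqref{eq:detect},
\begin{equation}\label{eq:signed}
N_g^{odd}-N_g^{even}=\frac{n!}{2^hn^3}\sum_{k=0}^{2h}\sum_{r=0}^h(-1)^{k+r}m_{k,r}.
\end{equation}

\subsection{Positivity and the main term}

Let $\xi=\sum_{|S|\text{ odd}}e_S$, so that $\Gamma(\tau)=\langle\tau\xi,\xi\rangle$. Let $\Omega=\sum_{x<y}e_x\wedge e_y$, and let $\omega$ be its orthogonal projection to $\Lambda^2V$. A skew matrix of even size with all entries above the diagonal equal to one has Pfaffian one. So $\exp\Omega=\sum_{|S|\text{ even}}e_S$, and
\begin{equation}\label{eq:xi}
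\xi=\one\wedge\exp\Omega=\one\wedge\exp\omega .
\end{equation}
For even $k$, the degree $k+1$ part of $\xi$ thus lies in $\one\wedge\Lambda^kV\cong\Lambda^kV$, and its squared norm is $\binom n{k+1}$. By~\eqref{eq:proj},
\begin{equation}\label{eq:main}
m_{k,0}=\begin{cases}n/(k+1)&k\text{ even},\\0&k\text{ odd},\end{cases}\qquad\text{so}\qquad\mu_0=\frac n2\log g+O(n).
\end{equation}

\begin{lemma}\label{lem:pos}
We have $m_{k,r}\geq0$ for all $k$ and $r$. Furthermore, $\Gamma(\tau)=0$ whenever $c$ has a cycle of even length.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the complex spinor module of $V$, of dimension $2^h$, with self-adjoint Clifford multiplication satisfying $\cl(v)^2=\|v\|^2$. It extends to an isomorphism $\cl:\Lambda V\otimes\C\to\End(\Sigma)$ which is an isometry up to scale. Each $\pi\in O(V)$ has a unitary lift $\tilde\pi$, unique up to a scalar, with $\tilde\pi\cl(\eta)\tilde\pi^{-1}=\cl(\pi\eta)$.

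The skew matrix $K$ of $\Omega$ satisfies $K(1-\sigma)e_x=-(1+\sigma)e_x$ for $x<n$. So its compression to $V$ is $-(1+\sigma)(1-\sigma)^{-1}$. Split $V$ into $h$ orthogonal planes, with orthonormal bases $f_i,f_i'$, on which $\sigma$ rotates by $\theta_i$. Then $\omega=\sum_i\cot(\theta_i/2)f_i\wedge f_i'$, and $\cl(\exp\omega)$ is a non-zero multiple of
\[
s=\prod_i\exp\Bigl(\frac{\pi-\theta_i}2\cl(f_i)\cl(f_i')\Bigr).
\]
Conjugation by $s$ rotates the $i$th plane by $\theta_i-\pi$, so $s$ is a lift of $-\sigma$. The commutator $\tilde c=s\tilde\tau s^{-1}\tilde\tau^{-1}$ is then a lift of $c$. Its trace is $\langle s,\tilde\tau s\tilde\tau^{-1}\rangle$, which by~\eqref{eq:xi} is a constant multiple of $\Gamma(\tau)$. Evaluating at $\tau=1$ gives
\[
\Gamma(\tau)=2^h\tr_\Sigma(\tilde c).
\]
Now $|\tr_\Sigma\tilde c|^2=\tr_{\Lambda V}(c)=\det(1+c|_V)$, which vanishes if $c$ has an even cycle.

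For the first claim, let $D=\sum\cl(f)\otimes\varepsilon(f)$, summed over an orthonormal basis of $V$. This operator on $\Sigma\otimes\Lambda V$ commutes with every $\tilde\pi\otimes\pi$. The Clifford relations give $D^*D-DD^*=2h-2j$ on $\Sigma\otimes\Lambda^jV$. So for $r\leq h$, $D$ embeds $\Sigma\otimes\Lambda^{r-1}V$ in $\Sigma\otimes\Lambda^rV$. Let $E_r$ be the orthogonal complement of the image, and let $\eta\in\End(E_r)$ be the restriction of $s\otimes(-\sigma)$. Conjugation by $\tilde\tau\otimes\tau$ is a linear unitary action of $\Sym_n$ on $\End(E_r)$, and
\[
\Gamma(\tau)\vartheta_r(c)=2^h\tr_{E_r}(\tilde c\otimes c)=2^h\langle\eta,\tau\cdot\eta\rangle .
\]
Hence $m_{k,r}\geq0$ by~\eqref{eq:proj}.
\end{proof}

In view of~\eqref{eq:signed} and~\eqref{eq:main}, our task is to show that $\mu_1+\dots+\mu_h=O(n)$.

Let $I_r(c)$ be the number of $c$-invariant subsets of size $r$. For $1\leq r\leq h$, the difference $I_r-I_{r-1}$ is the irreducible character $\chi^\lambda$ with $\lambda=(n-r,r)$. If all cycles of $c$ are odd, then $I_r(c)=\varphi_r(c)$. Put
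\[
\Upsilon=\sum_k\chi_k=\sum_{k\text{ even}}\varphi_k .
\]
By the second part of Lemma~\ref{lem:pos},
\begin{align}
\E[\Upsilon(\tau)\Gamma(\tau)\chi^\lambda(c)]&=\mu_r+\mu_{r-1},\label{eq:tworow}\\
\E[\Upsilon(\tau)\Gamma(\tau)I_r(c)]&=2(\mu_0+\dots+\mu_{r-1})+\mu_r.\label{eq:subsets}
\end{align}

\subsection{The key lemma}

Let $\mathcal E$ have an orthonormal basis $[U,U']$ indexed by pairs of subsets of $[n]$, with the permutation action of $\Sym_n$. The vector $\eta_r=\sum_{|U|=r}[U,\sigma U]$ satisfies $\langle\tau\eta_r,\eta_r\rangle=I_r(c)$.

Fix $A$, and let $\Pi_A$ be the projection of $\Lambda W\otimes\mathcal E$ onto its $\psi$-isotypic part. A pair $(U,U')$ divides $[n]$ into eight \emph{cells} $A_{ij},B_{ij}$, where $i,j\in\{0,1\}$ record membership of $U$ and $U'$. The \emph{type} $t$ of the pair is the list of sizes of the cells, and $|t|$ denotes the number of pairs of type $t$. For a cell $C$, put $o_C=\sum_{x\in C}\iota_x$ if $C\subset A$ and $o_C=\sum_{x\in C}\varepsilon_x$ if $C\subset B$. These operators anticommute. For a set $\cD$ of labels of non-empty cells, taken in a fixed order, define
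\[
v_\cD(U,U')=\Bigl(\prod_{C\in\cD}o_C\Bigr)e_A .
\]

\begin{lemma}\label{lem:key}
If $|S\triangle A|>8$, then $\Pi_A(e_S\otimes\eta)=0$ for all $\eta\in\mathcal E$. Moreover,
\begin{equation}\label{eq:sectors}
\langle\Gamma\,I_r(c)\rangle_A=\sum_{t,\cD}\frac{\bigl(\sum_{U\in\cU_t}\langle\xi,v_\cD(U,\sigma U)\rangle\bigr)^2}{|t|\prod_{C\in\cD}|C|},
\end{equation}
where $\cU_t$ is the family of $r$-element sets $U$ for which $(U,\sigma U)$ has type $t$.
\end{lemma}

\begin{proof}
Suppose that $S\triangle A$ has two points in one cell of $(U,U')$. Their transposition lies in $H_A$ and multiplies $e_S\otimes[U,U']$ by $-\psi$, so $\Pi_A$ kills this vector. The first claim follows.

The group $H_A$ permutes the vectors $e_S\otimes[U,U']$ up to sign. The orbits not covered by the previous paragraph are indexed by a type $t$ and the set $\cD$ of cells meeting $S\triangle A$. The span of such an orbit has at most one $\psi$-isotypic line. It contains the $\psi$-isotypic vector $\sum v_\cD(U,U')\otimes[U,U']$, summed over the pairs of type $t$, whose squared norm is $|t|\prod_{C\in\cD}|C|$. Finally, $\langle\Gamma I_r(c)\rangle_A=\|\Pi_A(\xi\otimes\eta_r)\|^2$ by~\eqref{eq:proj}.
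\end{proof}

\subsection{Large values of $r$}

Write $d_\lambda=\chi^\lambda(1)$, and let $S_\lambda$ be the Schur functor. For a word $w\in[K]^n$, let $\Stab(w)\leq\Sym_n$ be its stabiliser. By~\eqref{eq:proj}, the sum of $\chi^\lambda(c)$ over $\tau$ in any subgroup is non-negative.

\begin{lemma}\label{lem:haar}
If $\lambda$ has at most two rows, then
\[
\frac1{n!}\sum_{w\in[K]^n}\ \sum_{\tau\in\Stab(w)}\chi^\lambda(c)\leq\frac{4\dim S_\lambda(\C^{2K})}{d_\lambda}.
\]
\end{lemma}

\begin{proof}
Let $j_1,\dots,j_K:\C^2\to\C^{2K}$ be the coordinate inclusions. For $G\in U(2K)$ put $Z_a=j_1^*Gj_a$, so that $\sum_aZ_aZ_a^*=1$. Let $J_w=j_{w_1}\otimes\dots\otimes j_{w_n}$ and $L_w=J_w\,\sigma\,(j_1^*)^{\otimes n}$, where permutations act on tensor factors. Then $\tr(G^{\otimes n}L_w)$ is the trace of the product $Z_w$ of the $Z_{w_x}$ in cyclic order. Since $\sum_wZ_wZ_w^*=1$ on $\C^2$,
\[
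\sum_w|\tr(G^{\otimes n}L_w)|^2\leq2\sum_w\tr(Z_wZ_w^*)=4 .
\]

Decompose $(\C^{2K})^{\otimes n}=\bigoplus_\lambda S_\lambda(\C^{2K})\otimes V_\lambda$ by Schur-Weyl duality, and let $p_\lambda$ be the isotypic projections. Let $L_w^\lambda$ be the partial trace over $V_\lambda$ of $p_\lambda L_wp_\lambda$. Schur orthogonality for Haar measure gives
\[
\int|\tr(G^{\otimes n}L_w)|^2\,dG=\sum_\lambda\frac{\|L_w^\lambda\|^2}{\dim S_\lambda(\C^{2K})}.
\]
The average of $\tau L_w\tau^{-1}$ is $\bigoplus_\lambda d_\lambda^{-1}L_w^\lambda\otimes1$. Also, $J_w^*\tau J_w$ equals $\tau$ for $\tau\in\Stab(w)$ and vanishes otherwise. Hence
\[
\|L_w^\lambda\|^2=d_\lambda\,\E\tr(\tau L_w\tau^{-1}p_\lambda L_w^*)=\frac{d_\lambda\dim S_\lambda(\C^2)}{n!}\sum_{\tau\in\Stab(w)}\chi^\lambda(c).
\]
Keep one $\lambda$, sum over $w$, and use $\dim S_\lambda(\C^2)\geq1$.
\end{proof}

\begin{proposition}\label{prop:large}
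Uniformly for $1\leq r\leq h$, we have $\mu_r=O\bigl(n^{55}/\binom nr\bigr)$. In particular, $\sum_{r\geq56}\mu_r=O(1)$.
\end{proposition}

\begin{proof}
Let $\lambda=(n-r,r)$, and let $\eta\in\End(V_\lambda)$ be the action of $\sigma$. Since $V_\lambda$ is a summand of the permutation module on $r$-element sets, we may regard $\eta$ as a vector in $\mathcal E$. By Lemma~\ref{lem:key} and Cauchy-Schwarz,
\[
\langle\Gamma\chi^\lambda(c)\rangle_A=\|\Pi_A(\xi\otimes\eta)\|^2\leq O(n^8)\sum_{|F|\leq8}\|\Pi_A(e_{A\triangle F}\otimes\eta)\|^2 .
\]
Let $H_{A,F}\leq H_A$ be the subgroup fixing $F$ pointwise. It has index at most $n^8$ and acts on $e_{A\triangle F}$ by $\psi$. Projecting with respect to a smaller group can only increase the norm. So the summand indexed by $F$ is at most the average of $\chi^\lambda(c)$ over $H_{A,F}$.

Now $H_{A,F}=\Stab(w)$, where $w\in[10]^n$ uses the letter $1$ on $A\setminus F$, the letter $2$ on $B\setminus F$, and the letters $3,4,\dots$ once each along $F$. Each word comes from at most $2^8$ pairs $(A,F)$. By~\eqref{eq:tworow},~\eqref{eq:young} and Lemma~\ref{lem:haar},
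\[
\mu_r\leq\sum_{|A|\text{ even}}\frac{|H_A|}{n!}\langle\Gamma\chi^\lambda(c)\rangle_A=O\left(\frac{n^{16}\dim S_\lambda(\C^{20})}{d_\lambda}\right).
\]
Counting semistandard tableaux gives $\dim S_\lambda(\C^{20})\leq(n+1)^{38}$, and $d_\lambda=\binom nr-\binom n{r-1}\geq\binom nr/n$.
\end{proof}

\subsection{Small values of $r$}

\begin{proposition}\label{prop:small}
For each fixed $r\geq1$, we have $\E[\Upsilon(\tau)\Gamma(\tau)I_r(c)]\leq2\mu_0+O(n)$.
\end{proposition}

\begin{proof}
Implied constants may depend on $r$, and $n$ is large. By~\eqref{eq:young}, we must estimate~\eqref{eq:sectors} for even $k$. There are $O(1)$ pairs $(t,\cD)$ with $\cU_t\neq\varnothing$, and only those with $|\cD|$ odd contribute.

For $y\in B$ let $s(y)=\langle\xi,e_y\wedge e_A\rangle=(-1)^{|\{x\in A\,:\,x<y\}|}$. Define
\[
\Delta=\sum_{y\in B}s(y),\qquad\Delta^*=1+\max_J\Bigl|\sum_{y\in J\cap B}s(y)\Bigr|,
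\]
where $J$ ranges over the intervals in $[n]$. Let $\kappa$ be the number of $x\in A$ with $\sigma x\in A$, and put
\[
\rho=\frac M{k+1},\qquad\fm=1+\frac{(\Delta^*)^2}M+\rho,\qquad\delta=\frac1\rho+\frac\kappa{k+1}.
\]
The operator $\partial=\sum_{x\in[n]}\iota_x$ is adjoint to $\varepsilon(\one)$. So~\eqref{eq:xi} implies
\begin{equation}\label{eq:closed}
\langle\xi,\partial v\rangle=0\qquad\text{for all }v\in\Lambda W.
\end{equation}
In particular, Lemma~\ref{lem:key} with $r=0$ gives $\langle\Gamma\rangle_A=\Delta^2/M$. By~\eqref{eq:main}, the mean of $\Delta^2/M$ over $|A|=k$ is $n/(k+1)$.

\medskip
\emph{Step 1: a bound for every type.}
Fix $U\in\cU_t$ and let $Y=U\cup\sigma U$, the union of the cells other than $A_{00}$ and $B_{00}$. We claim that
\begin{equation}\label{eq:crude}
\frac{\langle\xi,v_\cD(U,\sigma U)\rangle^2}{\prod_{C\in\cD}|C|}=
\begin{cases}O(1)&\text{if }B_{00}\notin\cD,\\O(\fm)&\text{in general.}\end{cases}
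\end{equation}
Applying the operators of the cells inside $Y$ to $e_A$ gives $O(1)$ terms $\pm e_{A'}$ with $A'\triangle A\subset Y$. This proves the claim if $\cD$ contains neither $A_{00}$ nor $B_{00}$.

Suppose that $\cD$ contains $B_{00}$ but not $A_{00}$. On each of the $O(1)$ intervals of $[n]\setminus Y$, the number $\langle\xi,e_y\wedge e_{A'}\rangle$ is a constant sign times $s(y)$. So the pairing is $O(\Delta^*)$. Since a non-empty $B_{00}$ has size comparable to $M$, the ratio is $O((\Delta^*)^2/M)$.

Suppose that $A_{00}\in\cD$, and apply $o_{A_{00}}$ last. On each basis vector to which it is applied, it differs from $\partial$ by $O(1)$ terms. By~\eqref{eq:closed} the pairing is $O(1)$ if $B_{00}\notin\cD$, and $O(|B_{00}|)$ otherwise. Since $|A_{00}|$ is comparable to $k+1$, the ratio in the latter case is $O(\rho)$. This proves~\eqref{eq:crude}.

Next we bound $|\cU_t|^2/|t|$. The number $|t|$ is at least a positive constant times $k^{|A\cap Y|}M^{|B\cap Y|}$. Each maximal cyclic run of $U$, together with the point after it, forms a \emph{block} of at least two points. The set $Y$ is the disjoint union of these blocks. There are $O(1)$ ways to prescribe the lengths of the blocks and which of their points lie in $A$. Having done so, each block contributes to $|\cU_t|^2/|t|$ a factor bounded as follows.
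\begin{itemize}
\item A block meeting both $A$ and $B$ has at most $\min(k,M)$ positions. Its factor is at most $\min(k,M)^2/(kM)\leq\min(1,k/M)$.
\item A block inside $A$ has at most $\kappa$ positions. Its factor is at most $\kappa^2/k^2\leq\kappa/k\leq1$.
\item A block inside $B$ has at most $M$ positions. Its factor is at most $1$ if it has two points, and at most $1/M$ otherwise.
\end{itemize}
Let $t_0$ be the type for which all blocks are pairs inside $B$. We conclude that $|\cU_t|^2/|t|$ is always $O(1)$, and that it is $O(\delta)$ for $t\neq t_0$. Hence $\langle\Gamma I_r(c)\rangle_A=O(\fm)$, and the types $t\neq t_0$ contribute $O(\delta\fm)$.

\medskip
\emph{Step 2: the type $t_0$ for $k\leq h$.}
Here the cells are $A_{00}=A$, $B_{10}=U$, $B_{01}=\sigma U$ and $B_{00}$, the last of size $M-2r$. We have $|\cU_{t_0}|\leq\binom Mr$ and $|t_0|=\binom Mr\binom{M-r}r$, so $|\cU_{t_0}|^2/|t_0|\leq1+O(1/n)$. The sets $\cD$ not containing $B_{00}$ contribute $O(1)$ by~\eqref{eq:crude}. Four sets remain.

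\textbf{Case 1: $\cD=\{B_{00}\}$.} Each pairing is $\sum_{y\in B_{00}}s(y)=\Delta+O(1)$. Since $|\Delta|\leq M$, the contribution is at most $\Delta^2/M+O(1)$.

\textbf{Case 2: $\cD=\{B_{00},B_{10},B_{01}\}$.} Up to a sign independent of $U$, the pairing is
\[
\sum_{y\in B_{00}}\ \sum_{x,x'\in U}\langle\xi,e_x\wedge e_{\sigma x'}\wedge e_y\wedge e_A\rangle .
\]
The pairing of $\xi$ with a wedge of an odd number of basis vectors depends only on the cyclic order of their indices. For $x\neq x'$ we may therefore replace $\sigma x'$ by $x'$, and then the terms $(x,x')$ and $(x',x)$ cancel. Each term with $x=x'$ equals $s(y)$. So the pairing is $r(\Delta+O(1))$, while $\prod|C|=r^2(M-2r)$. Again the contribution is at most $\Delta^2/M+O(1)$.

\textbf{Case 3: $\cD=\{A_{00},B_{00},B_{10}\}$ or $\{A_{00},B_{00},B_{01}\}$.} Here $k\geq2$. By~\eqref{eq:closed},
\[
\langle\xi,o_A(e_y\wedge e_x\wedge e_A)\rangle=s(y)-s(x)\qquad(x,y\in B,\ x\neq y).
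\]
Also $s(\sigma x)=s(x)$ for $x\in U$. So for both sets the sum over $U$ in~\eqref{eq:sectors} is
\[
\pm\Bigl(r\,|\cU_{t_0}|\,(\Delta+O(1))-(M-2r)\sum_{U\in\cU_{t_0}}\sum_{x\in U}s(x)\Bigr).
\]
All but $O(kM^{r-1})$ of the $r$-element subsets of $B$ belong to $\cU_{t_0}$. Taken over all such subsets, the double sum would be $\binom{M-1}{r-1}\Delta$. The displayed quantity is thus $O(M^r(|\Delta|+k))$, and its contribution is $O(\Delta^2/(kM)+1)$.

Together with Step 1, this shows that for even $k\leq h$,
\begin{equation}\label{eq:fixedA}
\langle\Gamma I_r(c)\rangle_A\leq\frac{2\Delta^2}M+O\Bigl(1+\frac{\Delta^2}{(k+1)M}+\delta\fm\Bigr).
\end{equation}

\medskip
\emph{Step 3: averaging over $A$.}
Let $\E_k$ and $\|\cdot\|_2$ refer to a uniformly random set $A$ of size $k$. The sizes $\ell_0,\dots,\ell_k$ of the gaps of $A$ in $[n]$ form a uniformly random sequence of non-negative integers with sum $M$, and
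\[
\Delta^*\leq1+2\max_j\Bigl|\sum_{i<j}(\ell_{2i}-\ell_{2i+1})\Bigr|+2\max_i\ell_i .
\]
Given the unordered pairs $\{\ell_{2i},\ell_{2i+1}\}$, the differences have independent symmetric signs. The inequalities of Doob and Khintchine give
\[
\E_k(\Delta^*)^4=O\Bigl(1+\E_k\bigl(\textstyle\sum_i\ell_i^2\bigr)^2\Bigr)=O\bigl(1+(k+1)^2\,\E_k\ell_0^4\bigr).
\]
We have $\E_k\binom{\ell_0}j=\binom n{k+j}/\binom nk\leq\rho^j$, so $\E_k\ell_0^4=O(\rho+\rho^4)$. Hence $\|\fm\|_2=O(\rho+\rho^{-1/2})$.

For $k>h$ we use Step 1 alone. These values contribute $O\bigl(\sum_{M\leq n}\sqrt{n/M}\bigr)=O(n)$.

For $k\leq h$ we have $\delta\leq2$ and $\E_k\kappa=k(k-1)/(n-1)$. So $\|\delta\|_2=O(\sqrt{(k+1)/n})$, and $\E_k[\delta\fm]=O(\sqrt{n/(k+1)})$ by Cauchy-Schwarz. The mean of~\eqref{eq:fixedA} is therefore at most
\[
\frac{2n}{k+1}+O\Bigl(1+\frac n{(k+1)^2}+\sqrt{\frac n{k+1}}\Bigr).
\]
Summing over even $k\leq h$ and using~\eqref{eq:main} gives at most $2\mu_0+O(n)$.
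\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Apply Proposition~\ref{prop:small} with $r=55$. By~\eqref{eq:subsets} and Lemma~\ref{lem:pos}, $\mu_1+\dots+\mu_{55}=O(n)$. With Proposition~\ref{prop:large} and the non-negativity of the $m_{k,r}$, this shows that the terms of~\eqref{eq:signed} with $r\geq1$ sum to $O(n)$. By~\eqref{eq:main}, the terms with $r=0$ sum to $\mu_0$. Hence
\[
N_g^{odd}-N_g^{even}=\frac{n!}{2^hn^3}\Bigl(\frac n2\log g+O(n)\Bigr)=\frac{(2g-3)!}{2^g}\bigl(\log g+O(1)\bigr).
\]
The remaining statements follow from Theorem~\ref{thm:total}.
\end{proof}

\section{Monodromy calculations}\label{sec:mono}

We use the classification of Jones~\cite[Theorem 3]{Jones}, which also underlies~\cite[Theorem 1.8]{AFJM}. For $n>23$, it implies that a primitive subgroup of $\Sym_n$ containing an $n$-cycle either contains $\Alt_n$, or is conjugate into $\mathrm{AGL}(1,n)$ with $n$ prime, or is conjugate into $\mathrm{P\Gamma L}(d,q)$ acting on $n=(q^d-1)/(q-1)$ points.

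\begin{proof}[Proof of Corollary~\ref{cor:mono}]
The group $\langle\sigma,\tau\rangle$ lies in $\Alt_n$, because $n$ is odd. Suppose first that it is primitive but not $\Alt_n$. The classification leaves $O(\log n)$ overgroups $L$, each of order $n^{O(\log n)}$. Each accounts for at most $|L|^2$ origamis, which is negligible.

Suppose instead that it preserves a system of $d$ blocks of size $b$, where $d,b\geq3$. The blocks must be the residue classes modulo $d$. The proportion of $\tau\in\Sym_n$ preserving this system is the reciprocal of
\[
\prod_{i=1}^d\binom{ib-1}{b-1}\geq d!^{\,b-1}\geq6^{d(b-1)/3}\geq6^{2n/9}.
\]
There are fewer than $n$ choices of $d$, so at most $6^{-2n/9}n!$ origamis arise in this way. Since $6^{4/9}>2.2$, the corollary follows.
\end{proof}

\subsection{Open questions}

We have not made the constant in Theorem~\ref{thm:spin} explicit, so the theorem does not compare the two components in any particular genus.

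\begin{question}
Is $N_g^{odd}>N_g^{even}$ for every $g\geq3$? Does the difference have a closed form comparable to that of Theorem~\ref{thm:total}?
\end{question}

\end{document}
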